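# The Diversity of X- and Y-Codes Without the Wishart Density

Claude

*Autonomous unpublished manuscript*

### Abstract

We consider an $n_t\times n_r$ Rayleigh fading multiple-input multiple-output (MIMO) channel whose singular-value subchannels are encoded in pairs. Mohammed, Viterbo, Hong and Chockalingam bounded the error probability of a pair at high signal-to-noise ratio, and so obtained the diversity order of their X- and Y-Codes. Their proof relies on an expansion of the density of an ordered Wishart eigenvalue and on a lemma that converts this expansion into an error rate. We give a short proof from first principles, for all antenna numbers and with the same constant. It uses the unitary invariance of the channel, the min-max principle and one application of dominated convergence. No eigenvalue density is used, and the only changes of variables in the proof are linear. The diversity order appears as the number of entries in one Gaussian block of the channel matrix.

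## I. Introduction

Precoding by the singular value decomposition (SVD) splits a MIMO channel into parallel subchannels with gains $\lambda_1\ge\dots\ge\lambda_{n_r}$. The X- and Y-Codes of [1] protect a weak subchannel by encoding it together with a strong one. The main result of that paper, [1, Theorem 1], shows that a pair whose stronger member is $\lambda_s$ has diversity order at least $(n_t-s+1)(n_r-s+1)$, and it specifies the leading constant of the error bound.

After a union bound, the difficulty lies in finding how often $\lambda_s$ is small. In [1] this is taken from the density expansion of Ordóñez *et al.* [2], and it is converted into an error rate by a lemma of Wang and Giannakis [3]. Related expansions and bounds were given by Jin *et al.* [4] and by Park and Ayanoglu [5] and, for real square matrices, by Szarek [6] and Lerario [7]. All of these analyses rest on the joint density of the eigenvalues of a Wishart matrix. Nguyen [8] avoids that density and obtains the correct exponent for real square matrices, but not the sharp constant that [1, Theorem 1] requires.

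In this paper we obtain the exponent and the constant together, directly from the entries of the channel matrix. The contributions are:

1) *A direct proof*: A rotation of the channel exposes a Gaussian block of size $(n_r-s+1)\times(n_t-s+1)$. If the singular vectors are in a favorable position, $\lambda_s$ can be small only when this whole block is small. The singular vectors are independent of $\lambda_s$, so restricting to that position loses nothing. Rescaling the block gives one limit formula, which replaces both results quoted in [1].

2) *The constant*: The same formula leads to a product expression for the leading coefficient. Its value is known [2], [4], and the proof of the theorem does not depend on evaluating it.

Section II describes the model. Section III states the results, and Section IV compares the argument with earlier ones. Section V concludes. The complete proof of the main theorem is in Appendix A, and the constant is evaluated in Appendix B.

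*Notations*: The superscript $\dagger$ is the Hermitian transpose. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. A *standard Gaussian* matrix has i.i.d. $\mathcal N_c(0,1)$ entries. Further, $x_+=\max(x,0)$, $(2\delta-1)!!=1\cdot3\cdots(2\delta-1)$, and $Q(x)=\Pr(N\ge x)$ for a real standard normal variable $N$. Integrals over spaces of complex matrices are with respect to Lebesgue measure.

## II. System Model and SVD Precoding

The channel $\mathbf H\in\mathbb C^{n_r\times n_t}$, $n_r\le n_t$, is standard Gaussian and is known at both ends of the link. Its singular values are $\lambda_1\ge\dots\ge\lambda_{n_r}$. The transmit power is $P_T$, the noise variance is $N_0$, and $\gamma\triangleq P_T/N_0$.

As in [1], $n_r$ is even and the subchannels are grouped into pairs $(i_k,j_k)$, $k=1,\dots,n_r/2$, with $i_k<j_k$. The $k$-th pair uses a fixed real $2\times2$ encoding matrix $\mathbf A_k$ and a finite signal set $\mathcal S_k\subset\mathbb R^2$ with at least two points. After SVD processing and removal of any known displacement, the real part of this pair is received as

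$$\mathbf r=\mathrm{diag}(\lambda_{i_k},\lambda_{j_k})\,\mathbf A_k\mathbf u+\mathbf w. \tag{1}$$

Here $\mathbf u$ is uniform on $\mathcal S_k$, $\mathbf w\sim\mathcal N(\mathbf 0,\frac{N_0}{2}\mathbf I_2)$, and $\mathbf H,\mathbf u,\mathbf w$ are independent. The imaginary part obeys the same model.

Let $P_k'$ be the error probability of maximum likelihood decoding in (1), averaged over $\mathbf H$. The *generalized minimum distance* of [1] is

$$g_k(\mathbf A_k)\triangleq\min_{\mathbf u\ne\mathbf v\in\mathcal S_k}\big([\mathbf A_k(\mathbf u-\mathbf v)]_1\big)^2, \tag{2}$$

where $[\cdot]_1$ is the first coordinate. We assume $g_k(\mathbf A_k)>0$, since otherwise the bound below is infinite. We let $\gamma\to\infty$ by keeping the code and $P_T$ fixed and sending $N_0\to0$. This is equivalent to scaling the code with $\sqrt{P_T}$ at a fixed noise level.

## III. Error Performance of Paired Subchannels

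### A. The Error Bound

For $1\le s\le n_r$, put $\delta(s)\triangleq(n_t-s+1)(n_r-s+1)$.

**Theorem 1** ([1, Theorem 1])**:** For every $s$, the limit

$$C(s)\triangleq\delta(s)\lim_{u\to0^+}u^{-\delta(s)}\Pr(\lambda_s^2\le u) \tag{3}$$

exists and is finite and positive. For every pair, as $\gamma\to\infty$,

$$P_k'\le c_k\,(|\mathcal S_k|-1)\left(\frac{\gamma\, g_k(\mathbf A_k)}{2P_T}\right)^{-\delta_k}+o(\gamma^{-\delta_k}), \tag{4}$$

where

$$\delta_k\triangleq\delta(i_k),\qquad c_k\triangleq\frac{C(i_k)\,(2\delta_k-1)!!}{2\delta_k}.$$

*Proof* – See Appendix A. ∎

*Remark 1:* In [1, eq. (65)], $C(s)$ is introduced as the leading coefficient at the origin of the density of $\lambda_s^2$. Integrating that expansion gives [1, eq. (66)], which is (3). The constant in (4) is therefore exactly the constant of [1]. The existence of (3) is proved below and is not assumed.

**Theorem 2:** The coefficient in (3) is

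$$C(s)=\delta(s)\prod_{i=1}^{n_r-s+1}\ \prod_{j=1}^{n_t-s+1}\frac{i+j+s-2}{(i+j-1)^2}. \tag{5}$$

*Proof* – See Appendix B. ∎

For example, in a $2\times2$ system, (5) gives $\Pr(\lambda_1^2\le u)\sim u^4/12$ and $\Pr(\lambda_2^2\le u)\sim2u$.

### B. Diversity Order and Optimal Pairing

The exponent in (4) is exact. To see this, fix $\mathbf u\ne\mathbf v$ in $\mathcal S_k$ and let $\mathbf e=\mathbf A_k(\mathbf u-\mathbf v)$. The corresponding noiseless received points are at distance at most $\lambda_{i_k}\|\mathbf e\|$, so

$$P_k'\ge|\mathcal S_k|^{-1}\,\mathbb E\,Q\big(\lambda_{i_k}\|\mathbf e\|/\sqrt{2N_0}\big).$$

By (13) in Appendix A, the right side is asymptotic to a positive multiple of $\gamma^{-\delta_k}$.

The overall word error probability lies between $\max_kP_k'$ and $2\sum_kP_k'$. Hence the overall diversity order is $\min_k\delta_k$. The indices $i_k$ are distinct, so the largest of them is at least $n_r/2$. The pairing $i_k=k$, $j_k=n_r-k+1$ of [1] attains this value, and it therefore has the best possible order, $(\frac{n_r}2+1)(n_t-\frac{n_r}2+1)$.

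## IV. Comparison with Earlier Proofs

The shortest earlier route known to us starts from the joint eigenvalue density, rescales the small eigenvalues, and integrates out the large ones. Versions of it appear in [6] and [7]. This calculation is brief once the density is granted, because the exponent is read off from the determinant and Vandermonde factors of that density. Deriving those factors requires the Wishart law and the Jacobian of the spectral decomposition. A further step [3] then passes from the tail of $\lambda_s$ to the error rate.

Appendix A needs none of these ingredients. The exponent comes from multiplying a $p\times q$ complex matrix by a scalar. The tail probability and the error rate are two instances of the same limit, so the relation between their constants is immediate.

Several of the ideas have antecedents. The rotation in Step 2 is the first part of the classical Bartlett decomposition. The closest argument is that of Nguyen [8], which builds on the distance method of Rudelson and Vershynin [9]. It controls several small singular values through the distances of some columns from the span of the others, and it averages over well-conditioned minors of the singular vectors. Our Gaussian block and our weight play these two roles. Dividing by the probability that a singular vector is favorably placed is also a device of Sankar, Spielman and Teng [10] for the least singular value. What we add is that the weight factors out *exactly* and at the same time supplies an integrable majorant. This yields the sharp constant, where those arguments give bounds up to a constant factor.

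## V. Conclusion

We proved the error bound for X- and Y-Codes, with its original constant, without using the distribution of Wishart eigenvalues. The diversity order of the $s$-th subchannel counts the entries of a Gaussian block that must fade simultaneously. One rescaling of that block determines both the outage probability and the average error rate at high signal-to-noise ratio.

## Appendix A

### Proof of Theorem 1

Fix $s$, and put $p=n_r-s+1$, $q=n_t-s+1$ and $\delta=pq$.

*Lemma 1:* There is a constant $\kappa>0$ with the following property. If $\psi:[0,\infty)\to[0,1]$ is nonincreasing and $I(\psi)\triangleq\int_{\mathbb C^{p\times q}}\psi(\|\mathbf Z\|)\,d\mathbf Z$ is finite, then

$$\lim_{\varepsilon\to0^+}\varepsilon^{-2\delta}\,\mathbb E\,\psi(\lambda_s/\varepsilon)=\frac{I(\psi)}{\pi^{\delta}\kappa}. \tag{6}$$

*Proof* – Let $\mathcal P$ be the compact set of orthogonal projections of rank $p$ on $\mathbb C^{n_r}$. Let $\boldsymbol\Pi\in\mathcal P$ project onto the left singular vectors of $\mathbf H$ belonging to $\lambda_s,\dots,\lambda_{n_r}$. It is almost surely unique, because the discriminant of $\mathbf H\mathbf H^\dagger$ is a nonzero polynomial in the real and imaginary parts of the entries. Let $\mathbf J$ consist of the last $p$ columns of $\mathbf I_{n_r}$.

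*Step 1: Insert a weight.* Fix $0<\eta<1$, and for $\mathbf R\in\mathcal P$ define

$$\Delta(\mathbf R)=\det(\mathbf J^\dagger\mathbf R\mathbf J)^q,\qquad\varphi(\mathbf R)=(\Delta(\mathbf R)-\eta)_+.$$

The eigenvalues of $\mathbf J^\dagger\mathbf R\mathbf J$ lie in $[0,1]$, so each is at least $\Delta(\mathbf R)$. Thus $0\le\varphi\le1$, and

$$\varphi(\mathbf R)>0\quad\Longrightarrow\quad\|\mathbf R\mathbf J\mathbf Z\|\ge\sqrt\eta\,\|\mathbf Z\|\ \text{ for all }\mathbf Z. \tag{7}$$

For unitary $\boldsymbol\Theta$, replacing $\mathbf H$ by $\boldsymbol\Theta\mathbf H$ preserves its law and $\lambda_s$, and turns $\boldsymbol\Pi$ into $\boldsymbol\Theta\boldsymbol\Pi\boldsymbol\Theta^\dagger$. Averaging over a Haar-distributed $\boldsymbol\Theta$ shows that $\boldsymbol\Pi$ is uniform on $\mathcal P$ and independent of $\lambda_s$. Hence

$$\mathbb E\,\psi(\lambda_s/\varepsilon)=\frac{\mathbb E[\varphi(\boldsymbol\Pi)\,\psi(\lambda_s/\varepsilon)]}{\mathbb E\,\varphi(\boldsymbol\Pi)}. \tag{8}$$

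The denominator is positive, since $\varphi$ is continuous and $\varphi(\mathbf J\mathbf J^\dagger)>0$.

*Step 2: Expose a Gaussian block.* Multiply $\mathbf H$ on the right by a unitary matrix that depends only on its first $s-1$ rows and makes the last $q$ entries of those rows zero. The Gram–Schmidt procedure provides one. This changes neither $\lambda_s$ nor $\boldsymbol\Pi$. Given the first $s-1$ rows, the remaining rows are still standard Gaussian. We may therefore replace $\mathbf H$ by

$$[\,\mathbf B,\ \mathbf J\mathbf W\,],$$

where $\mathbf B$ has $s-1$ columns and $\mathbf W\in\mathbb C^{p\times q}$ is standard Gaussian and independent of $\mathbf B$. The top $(s-1)\times(s-1)$ block of $\mathbf B$ is almost surely invertible.

Let $\boldsymbol\Pi_0$ project onto the orthogonal complement of the columns of $\mathbf B$. It is the only member of $\mathcal P$ that annihilates $\mathbf B$. Since the top block is invertible, $\mathbf J\mathbf x$ lies in the column space of $\mathbf B$ only for $\mathbf x=\mathbf 0$. Thus $\boldsymbol\Pi_0\mathbf J$ is injective and $\Delta(\boldsymbol\Pi_0)>0$. (For $s=1$, $\mathbf B$ is empty and $\boldsymbol\Pi_0=\mathbf J=\mathbf I_{n_r}$.)

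*Step 3: Shrink the block.* Fix $\mathbf B$ and $\mathbf Z\in\mathbb C^{p\times q}$. Write $\lambda_s(\varepsilon)$ and $\boldsymbol\Pi_\varepsilon$ for the singular value and the projection of $\mathbf H_\varepsilon=[\mathbf B,\ \varepsilon\mathbf J\mathbf Z]$, breaking ties arbitrarily. The min-max principle gives

$$\lambda_s(\varepsilon)=\|\boldsymbol\Pi_\varepsilon\mathbf H_\varepsilon\|=\min_{\mathbf R\in\mathcal P}\|\mathbf R\mathbf H_\varepsilon\|.$$

Keeping only the last $q$ columns gives a lower bound, and choosing $\mathbf R=\boldsymbol\Pi_0$ gives an upper bound:

$$\|\boldsymbol\Pi_\varepsilon\mathbf J\mathbf Z\|\le\lambda_s(\varepsilon)/\varepsilon\le\|\boldsymbol\Pi_0\mathbf J\mathbf Z\|. \tag{9}$$

Keeping only the first $s-1$ columns gives $\|\boldsymbol\Pi_\varepsilon\mathbf B\|\le\lambda_s(\varepsilon)\to0$. Every limit point of $\boldsymbol\Pi_\varepsilon$ in $\mathcal P$ therefore annihilates $\mathbf B$. By compactness and (9),

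$$\boldsymbol\Pi_\varepsilon\to\boldsymbol\Pi_0,\qquad\lambda_s(\varepsilon)/\varepsilon\to\|\boldsymbol\Pi_0\mathbf J\mathbf Z\|. \tag{10}$$

*Step 4: Pass to the limit.* The density of $\mathbf W$ is $\pi^{-\delta}e^{-\|\mathbf W\|_F^2}$. Substituting $\mathbf W=\varepsilon\mathbf Z$, we write the numerator of (8) as

$$\frac{\varepsilon^{2\delta}}{\pi^\delta}\ \mathbb E_{\mathbf B}\int e^{-\varepsilon^2\|\mathbf Z\|_F^2}\,\varphi(\boldsymbol\Pi_\varepsilon)\,\psi\big(\lambda_s(\varepsilon)/\varepsilon\big)\,d\mathbf Z. \tag{11}$$

By (7) and (9), the integrand is at most $\psi(\sqrt\eta\,\|\mathbf Z\|)$, which is integrable and does not depend on $\mathbf B$ or $\varepsilon$. By (10), the integrand tends to $\varphi(\boldsymbol\Pi_0)\,\psi(\|\boldsymbol\Pi_0\mathbf J\mathbf Z\|)$ almost everywhere. Here we use that $\psi$ has at most countably many jumps and that the level sets of a norm are null.

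Now $\|\boldsymbol\Pi_0\mathbf J\mathbf Z\|=\|(\mathbf J^\dagger\boldsymbol\Pi_0\mathbf J)^{1/2}\mathbf Z\|$, and the linear map $\mathbf Z\mapsto(\mathbf J^\dagger\boldsymbol\Pi_0\mathbf J)^{1/2}\mathbf Z$ multiplies volume by $\Delta(\boldsymbol\Pi_0)$. Dominated convergence in (11), together with (8), gives

$$\lim_{\varepsilon\to0^+}\varepsilon^{-2\delta}\,\mathbb E\,\psi(\lambda_s/\varepsilon)=\frac{I(\psi)}{\pi^\delta}\cdot\frac{\mathbb E\,\big(1-\eta/\Delta(\boldsymbol\Pi_0)\big)_+}{\mathbb E\,\big(\Delta(\boldsymbol\Pi)-\eta\big)_+}.$$

The left side does not involve $\eta$. Letting $\eta\to0$ proves (6) with $\kappa=\mathbb E\,\Delta(\boldsymbol\Pi)>0$. ∎

We now prove Theorem 1. Let $V$ be the volume of $\{\mathbf Z\in\mathbb C^{p\times q}:\|\mathbf Z\|\le1\}$, so that the ball of radius $t$ has volume $Vt^{2\delta}$. Take $\psi$ to be the indicator of $[0,1]$ and $u=\varepsilon^2$. Lemma 1 shows that the limit (3) exists, with

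$$\frac{C(s)}{\delta}=\frac{V}{\pi^\delta\kappa}\in(0,\infty). \tag{12}$$

Next take $\psi=Q$. By Fubini's theorem,

$$I(Q)=\int\Pr(N\ge\|\mathbf Z\|)\,d\mathbf Z=V\,\mathbb E\big[N_+^{2\delta}\big]=\tfrac12V(2\delta-1)!!.$$

Lemma 1 and (12) then give

$$\mathbb E\,Q(\lambda_s/\varepsilon)=\frac{C(s)\,(2\delta-1)!!}{2\delta}\,\varepsilon^{2\delta}+o(\varepsilon^{2\delta}). \tag{13}$$

Finally, let $s=i_k$. By (2), any two noiseless points in (1) are at distance at least $\lambda_s\sqrt{g_k(\mathbf A_k)}$. Two points at distance $d$ have pairwise error probability $Q(d/\sqrt{2N_0})$. The union bound therefore yields

$$P_k'\le(|\mathcal S_k|-1)\,\mathbb E\,Q(\lambda_s/\varepsilon),\qquad\varepsilon^{-2}=\frac{g_k(\mathbf A_k)}{2N_0}=\frac{\gamma\,g_k(\mathbf A_k)}{2P_T}.$$

Substituting (13) gives (4). ∎

## Appendix B

### Proof of Theorem 2

By (12), it suffices to evaluate $\kappa$ and $V$. Both computations are classical. All products over $i,j$ run over $1\le i\le p$ and $1\le j\le q$.

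Let $\mathbf G_l$ be a standard Gaussian $p\times l$ matrix, $l\ge p$. By Gram–Schmidt, $\det(\mathbf G_l\mathbf G_l^\dagger)$ is a product of independent unit-scale Gamma variables with shapes $l-p+1,\dots,l$. Hence

$$m(l)\triangleq\mathbb E\det(\mathbf G_l\mathbf G_l^\dagger)^q=\prod_{i,j}(l-p+i+j-1).$$

Take $\mathbf G=\mathbf G_{n_r}$ and $\mathbf R=\mathbf G^\dagger(\mathbf G\mathbf G^\dagger)^{-1}\mathbf G$. Averaging over right rotations of $\mathbf G$, as in Step 1, shows that $\mathbf R$ is uniform on $\mathcal P$ and independent of $\mathbf G\mathbf G^\dagger$. Taking expectations in the identity $\Delta(\mathbf R)\det(\mathbf G\mathbf G^\dagger)^q=|\det(\mathbf G\mathbf J)|^{2q}$ gives

$$\kappa=\frac{m(p)}{m(n_r)}=\prod_{i,j}\frac{i+j-1}{i+j+s-2}. \tag{14}$$

For $V$ we use Hua's recursion [11]. For integers $a\ge0$, let $v_r(a)$ be the integral of $\det(\mathbf I_q-\mathbf Z^\dagger\mathbf Z)^a$ over the $r\times q$ matrices with $\|\mathbf Z\|<1$, and let $v_0(a)=1$. Let $\mathbf Z'$ consist of the first $r-1$ rows of $\mathbf Z$, and put $\mathbf M=\mathbf I_q-\mathbf Z'^\dagger\mathbf Z'$.

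Then $\|\mathbf Z\|<1$ exactly when $\|\mathbf Z'\|<1$ and the last row is $\mathbf t\mathbf M^{1/2}$ for a row vector $\mathbf t$ with $\|\mathbf t\|<1$. This substitution multiplies volume by $\det\mathbf M$, and $\det(\mathbf I_q-\mathbf Z^\dagger\mathbf Z)=(1-\|\mathbf t\|^2)\det\mathbf M$. Therefore

$$v_r(a)=v_{r-1}(a+1)\int_{\|\mathbf t\|<1}(1-\|\mathbf t\|^2)^a\,d\mathbf t=\frac{\pi^q\,v_{r-1}(a+1)}{(a+1)\cdots(a+q)}.$$

Iterating gives $V=v_p(0)=\pi^\delta/\prod_{i,j}(i+j-1)$. Together with (12) and (14), this proves (5). ∎

## References

[1] S. K. Mohammed, E. Viterbo, Y. Hong, and A. Chockalingam, "MIMO Precoding with X- and Y-Codes", arXiv:0912.1909, Dec. 2009.

[2] L. G. Ordóñez, D. P. Palomar, A. Pagès-Zamora, and J. R. Fonollosa, "High-SNR Analytical Performance of Spatial Multiplexing MIMO Systems With CSI", *IEEE Trans. on Signal Processing*, vol. 55, no. 11, pp. 5447–5463, Nov. 2007.

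[3] Z. Wang and G. B. Giannakis, "A Simple and General Parameterization Quantifying Performance in Fading Channels", *IEEE Trans. on Communications*, vol. 51, no. 8, pp. 1389–1398, Aug. 2003.

[4] S. Jin, M. R. McKay, X. Gao, and I. B. Collings, "MIMO Multichannel Beamforming: SER and Outage Using New Eigenvalue Distributions of Complex Noncentral Wishart Matrices", arXiv:cs/0611007, 2006.

[5] H. J. Park and E. Ayanoglu, "An Upper Bound to the Marginal PDF of the Ordered Eigenvalues of Wishart Matrices", arXiv:1201.0148.

[6] S. J. Szarek, "Condition Numbers of Random Matrices", *J. Complexity*, vol. 7, pp. 131–149, 1991.

[7] A. Lerario, "Intrinsic Volumes of Sets of Singular Matrices", arXiv:1401.4853, 2014.

[8] H. H. Nguyen, "Random Matrices: Overcrowding Estimates for the Spectrum", arXiv:1709.06682, 2017.

[9] M. Rudelson and R. Vershynin, "The Smallest Singular Value of a Random Rectangular Matrix", arXiv:0802.3956, 2008.

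[10] A. Sankar, D. A. Spielman, and S.-H. Teng, "Smoothed Analysis of the Condition Numbers and Growth Factors of Matrices", *SIAM J. Matrix Anal. Appl.*, vol. 28, no. 2, pp. 446–476, 2006.

[11] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, American Mathematical Society, 1963.
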